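# The minimal asymptotic variance of block maxima estimators for the extremal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremal index $\theta$ of a stationary time series is commonly estimated from the ranks of disjoint or sliding block maxima. Bücher and Jennessen (2020) asked for the smallest asymptotic variance that an estimator based on these samples can have. We determine it, for both samples and general cluster laws, as the value of an explicit quadratic minimization problem. The lower bound is a local asymptotic minimax bound over all functions of the sample. It is attained by estimators that treat block maxima as censored observations. The sliding blocks moment estimators in use never attain it, and at $\theta=1$ the minimal variance is zero.

## 1 Introduction

Large values of a stationary time series tend to arrive in clusters. The extremal index $\theta$ of Leadbetter (1983) quantifies the effect: the maximum of $n$ observations behaves like that of $\theta n$ independent ones. Estimators for $\theta$ use blocks, runs or inter-exceedance times; see Hsing (1993), Smith and Weissman (1994), Ferro and Segers (2003) and Robert (2009). We are concerned with the rank-based blocks method of Northrop (2015), whose asymptotic theory is due to Berghaus and Bücher (2018).

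Let $X_1,\dots,X_n$ be a stretch of a stationary series with continuous c.d.f. $F$, and let $n=kb$, where $b$ is a block length. With $\hat F_n(x)=(n+1)^{-1}\sum_s 1(X_s\le x)$, put
$$
V_s=b\{1-F(X_s)\},\qquad \hat V_s=b\{1-\hat F_n(X_s)\},
$$
so that extreme observations correspond to small values. The minimum $Z_s$ of $V_s,\dots,V_{s+b-1}$ is approximately exponential with parameter $\theta$. Its observable version $\hat Z_s=\min(\hat V_s,\dots,\hat V_{s+b-1})$ gives the disjoint and sliding blocks samples
$$
\mathcal Z^{\rm db}_n=(\hat Z_{(i-1)b+1})_{i=1}^{k},\qquad \mathcal Z^{\rm sb}_n=(\hat Z_s)_{s=1}^{n-b+1}.
$$
Northrop's estimator fits the exponential law to these samples by pseudo maximum likelihood (PML). Bücher and Jennessen (2020), henceforth BJ, studied further moment equations, among them the CFG-type equation based on $\log\hat Z_s$. None of their estimators is best for all series. Their first open question asks what the minimal asymptotic variance is.

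We answer this question. Let clusters have the form $(xW_i)_{i\ge0}$ with $W_0=1$, as in Section 3. On the scale $\sqrt k$, the minimal variance is
$$
\inf_{\int w=1}\ \theta\int_0^\infty \Big[\operatorname E\Big\{w(x)-\theta\sum_{i\ge 0}w(xW_i)\Big\}^2+w(x)^2\Big\{\frac1{v(x)}-1\Big\}\Big]dx .
$$
Here $v(x)=e^{-\theta x}$ for disjoint blocks and $v(x)=(1+\theta x)e^{-\theta x}$ for sliding blocks. The number $v(x)$ is the probability that a cluster at level $x$ shows up in the sample.

The formula has two notable consequences. First, the usual practice of averaging over sliding blocks loses information for every series. An efficient estimator counts each distinct sliding maximum once, however many blocks share it. Second, the minimal variance vanishes at $\theta=1$, the regime in which the CFG-type estimator was found to do best.

Earlier work optimizes within given families. Robert, Segers and Ferro (2009) select the best single threshold, while Robert (2009) and Drees (2011) combine thresholds. Bücher and Segers (2018) and Zou, Volgushev and Bücher (2021) compare sliding with disjoint averages. We know of no earlier lower bound for these samples. Efficiency bounds under moment restrictions are due to Chamberlain (1987) and, for time series, Sueishi (2026). They do not cover the present problem, where the block length grows, the alternatives must have memory much shorter than a block, and only some ranks are observed. Our use of neighbourhoods defined by a bias condition is in the spirit of Drees (2001). The main new device is to perturb the series by extreme values that can never be block maxima, so that an intractable experiment can be replaced by one with an explicit likelihood.

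Section 2 defines the estimators and Section 3 the model. Section 4 contains the results, which Section 5 makes explicit for the max-autoregressive process. Section 6 concludes, and the proofs are in the appendix.

## 2 Definition of estimators

### 2.1 Block maxima as censored observations

Fix $m\in\mathbb N$ and split the observation period into the $km$ sub-blocks
$$
I_i=\{\lfloor (i-1)b/m\rfloor+1,\dots,\lfloor ib/m\rfloor\}.
$$
Any $m$ consecutive sub-blocks form a block of length $b$. Define
$$
Y_i=\min_{s\in I_i}V_s,\qquad Z^{(m)}_i=\min(Y_i,\dots,Y_{i+m-1}),\qquad M_i=\max(Z^{(m)}_{i-m+1},\dots,Z^{(m)}_i).
$$
Hats indicate that $V_s$ is replaced by $\hat V_s$. The $\hat Z_i^{(m)}$ and $\hat M_i$ are functions of $\mathcal Z_n^{\rm sb}$, and for $m=1$ they are functions of $\mathcal Z_n^{\rm db}$.

We can write $M_i=\min(Y_i,T_i)$, where $T_i$ depends only on the $Y_j$ with $0<|j-i|<m$, and $T_i=\infty$ if $m=1$. Thus $M_i$ is a censored version of $Y_i$. The indicator $\Delta_i=1(Y_i=M_i)$ equals one exactly when $Y_i$ occurs among the $Z^{(m)}_j$.

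Suppose for a moment that the $Y_i$ are independent and exponential with parameter $\theta/m$. Splitting according to the first of the $m$ blocks whose minimum exceeds $x$ gives
$$
\Pr(M_i>x)=v_m(x):=e^{-\theta x}\{1+(m-1)(1-e^{-\theta x/m})\}. \tag{2.1}
$$
Moreover, with $\Phi(x)=\int_0^x\varphi$, we have the moment equation $\operatorname E[\Delta_i\varphi(M_i)]=(\theta/m)\operatorname E\Phi(M_i)$.

### 2.2 Occurrence/exposure estimators

Let $\varphi$ be twice continuously differentiable with compact support in $(0,\infty)$. With sums over $m<i\le km-m+1$, set
$$
S_n(\varphi)=\frac1k\sum_i\varphi(\hat Z^{(m)}_i)\,1(\hat Z^{(m)}_i\ne\hat Z^{(m)}_{i-1}),\qquad D_n(\varphi)=\frac1{km}\sum_i\Phi(\hat M_i).
$$
The moment equation suggests the estimator
$$
\hat\theta_{m,\varphi}=S_n(\varphi)/D_n(\varphi),
$$
an occurrence/exposure rate as in survival analysis (Aalen, 1978).

### 2.3 Data-driven weights

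Fix linearly independent functions $\varphi_1,\varphi_2,\dots$ as above, with $\varphi_1\ge0$. We require that every continuous function with compact support in $(0,\infty)$ is a uniform limit of elements of their span that have a common compact support. Cubic splines on dyadic grids provide an example.

For $J\in\mathbb N$, take $m=1$ in the disjoint case and $m=J$ in the sliding case. Let $\tilde\theta=\hat\theta_{m,\varphi_1}$, and let $\tilde v_m$ be (2.1) with $\theta$ replaced by $\tilde\theta$. Define
$$
\hat\xi_i(\varphi)=1(\hat Y_i=\hat M_i)\varphi(\hat M_i)-\frac{\tilde\theta}{m}\Phi(\hat M_i)-\tilde\theta\sum_{s\in I_i}(\varphi\tilde v_m)(\hat V_s).
$$
Let $\hat\Sigma$ be $m$ times the sample covariance matrix of the vectors $(\hat\xi_i(\varphi_j))_{j\le J}$. Write $S=(S_n(\varphi_j))_{j\le J}$ and $D=(D_n(\varphi_j))_{j\le J}$. Weighting as in Hansen (1982), we put
$$
\hat\theta_{{\rm mb},J}=\frac{D^\top\hat\Sigma^{-1}S}{D^\top\hat\Sigma^{-1}D},\qquad {\rm mb}\in\{{\rm db},{\rm sb}\}.
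$$
The full series enters only through $\hat\Sigma$.

## 3 Mathematical preliminaries

Throughout, $k,b\to\infty$ with $k=o(b^2)$, and $p>2$ is fixed. A *cluster law* is a pair $(\theta,\mu)$, where $\mu$ is the law of a sequence $1=W_0\le W_1\le\dots\le\infty$ such that
$$
\theta\operatorname E\sum_{i\ge0}W_i^{-1}=1,\qquad \int_1^\infty \operatorname E[N(y)^p]\,y^{-2}dy<\infty,\qquad N(y)=\#\{i:W_i\le y\}. \tag{3.1}
$$
A cluster $(x,W)$ consists of the points $xW_i$, and $x$ is called its *head*. Let $\nu(dx,dW)=\theta\,dx\,\mu(dW)$. Let $\Xi$ be the point process of all points in a Poisson process of clusters with intensity $\nu$.

A minimax theory requires that the series may change with $n$. So let $P_n$ be the law of a stationary series with continuous marginal c.d.f., extremal index $\theta_n$ and $\beta$-mixing coefficients $\beta_n(\cdot)$.

**Condition 3.1.** Under $P_n$, the following hold.

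1. $\theta_n\to\theta$, and $\Xi_n=\sum_{s=1}^b\delta_{V_s}$ converges in distribution to $\Xi$ on $[0,\infty)$.
2. $\limsup_n\operatorname E[\Xi_n([0,x])^p]<\infty$ for every $x>0$.
3. There are integers $\ell_n\ge1$ with $\sqrt k\,\ell_n/b\to0$ and $k\beta_n(\ell_n)\to0$.
4. (Bias.) $\sup_{x\ge0}|\Pr(Z_1>x)-e^{-\theta_nx}|=o(k^{-1/2})$.

For a fixed mixing series, limits of $\Xi_n$ necessarily have the cluster form above (Mori, 1977; Hsing, 1987), and item 2 then implies (3.1). Items 1 and 2 correspond to the point process and moment assumptions of BJ. Item 3 uses $\beta$-mixing where they use $\alpha$-mixing. Item 4 is a version of their bias condition that does not single out one moment function.

A *neighbourhood* of $(\theta,\mu)$ is a sequence of nonempty sets $\mathcal P_n$ such that every selection $P_n\in\mathcal P_n$ satisfies Condition 3.1. We write $\theta_P$ for the extremal index of $P$.

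By (3.1) and monotonicity, $\operatorname E[N(y)^p]\le Cy$. Minkowski's inequality then shows that
$$
\sum_iW_i^{-1/2}=\frac12\int_1^\infty N(y)y^{-3/2}dy\quad\text{has a finite $p$-th moment.} \tag{3.2}
$$
The dilation $w\mapsto w(y\,\cdot)$ has norm $y^{-1/2}$ on $L^2(0,\infty)$. Hence, with $w(\infty)=0$,
$$
(Aw)(x,W)=w(x)-\theta\sum_{i\ge0}w(xW_i)
$$
defines a bounded operator from $L^2(0,\infty)$ to $L^2(\nu)$. Its adjoint is
$$
(A^*h)(x)=\theta\operatorname E\Big[h(x,W)-\theta\sum_{i\ge0}W_i^{-1}h(x/W_i,W)\Big]. \tag{3.3}
$$
For a function $v$ with values in $(0,1]$, let
$$
Q_v(w)=\int(Aw)^2d\nu+\theta\int_0^\infty w^2\Big(\frac1v-1\Big)dx .
$$
With $v_{\rm db}(x)=e^{-\theta x}$ and $v_{\rm sb}(x)=(1+\theta x)e^{-\theta x}$, define
$$
\sigma^2_{\rm mb}=\inf\Big\{Q_{v_{\rm mb}}(w):w\in L^2(dx/v_{\rm mb}),\ \int_0^\infty w\,dx=1\Big\}. \tag{3.4}
$$
Note that $v_1=v_{\rm db}$, that $v_m\le v_{\rm sb}$, and that $v_m\to v_{\rm sb}$ locally uniformly.

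## 4 Asymptotic results

A *loss* is a bounded, continuous, even function that is non-decreasing on $[0,\infty)$.

**Theorem 4.1.** *Let $(\theta,\mu)$ be a cluster law and ${\rm mb}\in\{{\rm db},{\rm sb}\}$.*

*(a) Suppose $\sigma_{\rm mb}>0$ and let $L$ be a loss. There is a neighbourhood $(\mathcal P_n)$, consisting of finitely dependent series, such that all estimators $\hat\theta_n$ based on $\mathcal Z_n^{\rm mb}$ satisfy*
$$
\liminf_{n\to\infty}\ \sup_{P\in\mathcal P_n}\operatorname E_P\,L\big(\sqrt k(\hat\theta_n-\theta_P)\big)\ \ge\ \int L\,d\mathcal N(0,\sigma^2_{\rm mb}).
$$

*(b) For every neighbourhood there are estimators $\hat\theta_n$ based on $\mathcal Z_n^{\rm mb}$ such that $\sqrt k(\hat\theta_n-\theta_{P_n})\to\mathcal N(0,\sigma^2_{\rm mb})$ in distribution along every selection $P_n\in\mathcal P_n$.*

In particular, if an estimator has the limit law $\mathcal N(0,\tau^2)$ whenever Condition 3.1 holds with $(\theta,\mu)$, then $\tau^2\ge\sigma_{\rm mb}^2$. The $\hat Y$-samples of BJ are one-to-one transforms of the $\hat Z$-samples, so the same answer holds for them.

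Part (b) rests on the following limit theorem.

**Theorem 4.2.** *Assume Condition 3.1, and let $w=\varphi v_m$ satisfy $\int w\ne0$. Then, in distribution,*
$$
\sqrt k(\hat\theta_{m,\varphi}-\theta_n)\to\mathcal N\Big(0,\ Q_{v_m}(w)\big/\big(\textstyle\int w\big)^2\Big).
$$

The cluster law need not be known in order to reach the bound.

**Theorem 4.3.** *Under Condition 3.1, $\sqrt k(\hat\theta_{{\rm mb},J}-\theta_n)\to\mathcal N(0,\sigma^2_{{\rm mb},J})$ in distribution for each $J$, and $\sigma^2_{{\rm mb},J}\to\sigma^2_{\rm mb}$ as $J\to\infty$. For any neighbourhood, if $J_n\to\infty$ sufficiently slowly, then $\hat\theta_{{\rm mb},J_n}$ has the limit law $\mathcal N(0,\sigma^2_{\rm mb})$ along every selection.*

**Proposition 4.4.** *With $v=v_{\rm mb}$, the information is*
$$
\sigma_{\rm mb}^{-2}=\min_{h\in L^2(\nu)}\Big\{\int h^2d\nu+\frac1\theta\int_0^\infty(1-A^*h)^2\frac{v}{1-v}\,dx\Big\}. \tag{4.1}
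$$
*If every cluster consists of exactly $1/\theta$ equal points, in particular if $\theta=1$, then $\sigma_{\rm db}=\sigma_{\rm sb}=0$. In all other cases, $0<\sigma_{\rm sb}<\sigma_{\rm db}$.*

The moment estimators of BJ can be located within (3.4). Their moment function $f$ is $\log x$, $e^{-x}$ or a positive power of $x$. Let $w_f(x)$ be proportional to $\int_x^\infty f'(y)e^{-\theta y}dy$, with $\int w_f=1$, and let $G(\lambda)=2(e^\lambda-1-\lambda)/\lambda$.

**Corollary 4.5.** *Let a fixed series satisfy Condition 3.1 and the assumptions of the limit theorem of BJ for $f$. The asymptotic variance of their disjoint blocks estimator is $Q_{v_{\rm db}}(w_f)$. That of their sliding blocks estimator is*
$$
Q_{v_{\rm sb}}(w_f)+\theta\int_0^\infty w_f(x)^2\Big\{G'(\theta x)-\frac{e^{\theta x}}{1+\theta x}\Big\}dx ,
$$
*and the integrand is strictly positive. Hence none of their sliding blocks estimators is efficient, for any such series.*

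For the PML estimator, $w_f(x)=\theta e^{-\theta x}$. The second term then equals $\theta^2\{4\log2-2-\int_0^\infty e^{-\lambda}(1+\lambda)^{-1}d\lambda\}\approx0.176\,\theta^2$, whatever the cluster law.

**Remark 4.6.** Condition 3.1 imposes a rate of convergence only on the law of the block maximum. Theorem 4.1(a) makes no claim about smaller models that also impose a rate in item 1. The sliding sample is understood with its time order, which $\hat\theta_{m,\varphi}$ uses. The lower bound applies a fortiori to estimators that ignore this order.

## 5 Example: max-autoregressive process

Let $X_s=\max\{\alpha X_{s-1},(1-\alpha)\varepsilon_s\}$, with $\alpha\in(0,1)$ and independent standard Fréchet $\varepsilon_s$. Then $\theta=1-\alpha$ and $W_i=\alpha^{-i}$. The series is geometrically $\beta$-mixing, and $\Pr(Z_1>x)=(1-x/b)_+^{1+\theta(b-1)}$. Together with the moment bound in Berghaus and Bücher (2018), this gives Condition 3.1 if $k\log^2k=o(b^2)$.

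The operator $Uw=\alpha^{-1/2}w(\cdot/\alpha)$ is unitary on $L^2(0,\infty)$, and
$$
A=I-\theta(I-\sqrt\alpha\,U)^{-1}=\sqrt\alpha\,(\sqrt\alpha-U)(I-\sqrt\alpha\,U)^{-1}.
$$
Since $|\sqrt\alpha-z|=|1-\sqrt\alpha z|$ for $|z|=1$, we obtain $\int(Aw)^2d\nu=\theta\alpha\int w^2$. Therefore $Q_v(w)=\theta\int w^2(1/v-\theta)$. By the Cauchy–Schwarz inequality, the optimal weight is $\varphi=w/v\propto1/(1-\theta v)$, and
$$
\frac{\sigma^2_{\rm db}}{\theta^2}=\frac{\theta}{\log(1/\alpha)},\qquad \frac{\sigma^2_{\rm sb}}{\theta^2}=\Big\{\int_0^\infty\frac{(1+\lambda)\,d\lambda}{e^\lambda-\theta(1+\lambda)}\Big\}^{-1}.
$$

The table compares these values with the asymptotic variances from Section 5.1 of BJ, all divided by $\theta^2$.

| $\theta$ | PML, db | CFG, db | minimum, db | PML, sb | CFG, sb | minimum, sb |
|---|---|---|---|---|---|---|
| 0.25 | 0.875 | 1.298 | **0.869** | 0.648 | 1.199 | **0.419** |
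| 0.50 | 0.750 | 0.952 | **0.721** | 0.523 | 0.852 | **0.328** |
| 0.75 | 0.625 | 0.605 | **0.541** | 0.398 | 0.505 | **0.220** |
| 1 | 0.500 | 0.259 | **0** | 0.273 | 0.159 | **0** |

As $\alpha\to0$, we have $\sigma^2_{\rm db}\sim1/\log(1/\alpha)$ and $\sigma^2_{\rm sb}\sim\sqrt{2\alpha}/\pi$. So the efficiency of each moment estimator tends to zero, and so does the efficiency of the disjoint sample relative to the sliding one.

## 6 Conclusion

The precision available from ranks of block maxima is determined by two terms. One reflects the random shape of the clusters and is the same for both samples. The other reflects the chance that a cluster is masked by a larger one nearby. Sliding blocks lower this chance, but their full benefit is obtained only by counting distinct maxima. We have not studied finite-sample behaviour, the choice of $J$, or the exact rate of convergence when $\sigma_{\rm mb}=0$.

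## Appendix A: Proofs of Theorems 4.1–4.3

### A.1 Proof of Theorem 4.2

Let $\varphi$ be supported in $(0,K)$ and put $K'=K+1$. We show that
$$
\sqrt k\{S_n(\varphi)-\theta_nD_n(\varphi)\}\to\mathcal N(0,Q_{v_m}(w)),\qquad D_n(\varphi)\to\int w, \tag{A.1}
$$
in distribution and in probability, respectively.

*Step 1: independent sub-blocks.* Call the first $\lfloor b/m\rfloor-\ell_n$ indices of $I_i$ its core. Let $\Xi_{ni}$ be the point process of the $V_s$ in that core. By Berbee's (1979) lemma, the cores agree with independent copies outside an event of probability at most $km\beta_n(\ell_n)\to0$. We therefore take the $\Xi_{ni}$ to be i.i.d. The number of indices outside the cores with $V_s\le K'$ has mean $O(k\ell_n/b)=o(\sqrt k)$.

Apply the same two bounds to a single block. They show that the Laplace functional of $\Xi_n$ is the $m$-th power of that of $\Xi_{n1}$, up to $o(1)$. Hence $\Xi_{n1}$ converges to the cluster process with intensity $\nu/m$. With item 4 of Condition 3.1, they also give
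$$
\bar H_n(x):=\Pr(\Xi_{n1}([0,x])=0)=e^{-\theta_nx/m}+o(k^{-1/2})\quad\text{uniformly on }[0,K']. \tag{A.2}
$$

*Step 2: ranks.* Almost surely $\hat V_s=R_n(V_s)$, where
$$
R_n(x)=\frac{b}{n+1}\big(1+\#\{s:V_s<x\}\big).
$$
This function is strictly increasing on the observed values. Put $e_n(x)=k^{-1/2}\sum_i\{\Xi_{ni}([0,x))-\operatorname E\Xi_{ni}([0,x))\}$. By Step 1,
$$
R_n(x)=x+k^{-1/2}e_n(x)+o_P(k^{-1/2})\quad\text{uniformly on }[0,K'].
$$
Interpolation between the first and the $p$-th moment gives $\operatorname E[\Xi_{n1}([x,y))^2]\le C(y-x)^{(p-2)/(p-1)}$ on this interval. The summands are monotone in $x$, so the bracketing numbers are polynomial. By the bracketing theorem for triangular arrays (van der Vaart and Wellner, 1996, Theorem 2.11.9), $e_n$ is bounded in probability and asymptotically uniformly equicontinuous on $[0,K']$.

*Step 3: expansion.* With probability tending to one, $R_n(K')>K$. On this event, a value $V_s>K'$ affects the summands of $S_n$ and $D_n$ no differently from $V_s=\infty$. Each remaining value outside the cores affects a bounded number of summands. At a cost of $o_P(k^{-1/2})$, we may thus redefine $Y_i$ as the smallest point of $\Xi_{ni}$.

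The $Y_i$ are now i.i.d. and continuous. Each $Y_i$ with $\Delta_i=1$ produces exactly one run of equal values in $(Z_j^{(m)})_j$. Up to $O(1/k)$, therefore, $S_n(\varphi)=k^{-1}\sum_i\Delta_i\varphi(R_n(M_i))$. Taylor's formula yields
$$
\sqrt k\{S_n(\varphi)-\theta_nD_n(\varphi)\}=\frac1{\sqrt k}\sum_i\Big\{\Delta_i\varphi(M_i)-\frac{\theta_n}m\Phi(M_i)\Big\}+\int e_n\,d\Gamma_n+o_P(1),
$$
where $\Gamma_n=k^{-1}\sum_i\{\Delta_i\varphi'(M_i)-(\theta_n/m)\varphi(M_i)\}\delta_{M_i}$.

The signed measures $\Gamma_n$ have bounded total variation. By (2.1), (A.2) and the law of large numbers, their mass on any interval converges in probability to the integral of $\theta\varphi'v_m+\theta\varphi v_m'=\theta w'$. The same law of large numbers gives $D_n(\varphi)\to\int\varphi v_m$. Approximating $e_n$ by step functions, we obtain
$$
\int e_n\,d\Gamma_n=\theta\int e_nw'\,dx+o_P(1)=-\frac\theta{\sqrt k}\sum_i\{\Xi_{ni}(w)-\operatorname E\Xi_{ni}(w)\}+o_P(1).
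$$

*Step 4: centring.* We have $\Pr(T_i>x)=\psi(\bar H_n(x))$, where $\psi(z)=z^{m-1}\{1+(m-1)(1-z)\}$. Let $\Psi$ be a primitive of $\psi$. Then
$$
\operatorname E[\Delta_i\varphi(M_i)]=\int\varphi'\,\Psi(\bar H_n)\,dx,\qquad \operatorname E\Phi(M_i)=\int\varphi\,\bar H_n\psi(\bar H_n)\,dx .
$$
Both expressions are Lipschitz in $\bar H_n$ for the supremum norm on $[0,K']$. If $\bar H_n(x)=e^{-\theta_nx/m}$, the first equals $\theta_n/m$ times the second. By (A.2), it follows that
$$
\sqrt k\{S_n(\varphi)-\theta_nD_n(\varphi)\}=\frac1{\sqrt k}\sum_i(\xi_{ni}-\operatorname E\xi_{ni})+o_P(1),
$$
where $\xi_{ni}=\Delta_i\varphi(M_i)-(\theta_n/m)\Phi(M_i)-\theta\,\Xi_{ni}(w)$.

*Step 5: variance.* The $\xi_{ni}$ are $(2m-2)$-dependent with bounded $p$-th moments. They converge jointly in distribution to the corresponding variables $\xi_i$ built from independent Poisson processes of clusters $\Pi_i$ with intensity $\nu/m$. So their covariances converge as well. In the limit model,
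$$
\xi_i-\operatorname E\xi_i=\int\Big\{\varphi(x)1(M_i\ge x)-\theta\sum_{j\ge0}w(xW_j)\Big\}\,(\Pi_i-\nu/m)(dx,dW). \tag{A.3}
$$
The integrand is predictable when the clusters of all the $\Pi_j$ are revealed in the order of their heads. By the isometry for compensated Poisson integrals, the $\xi_i$ are uncorrelated. The variable $\varphi(x)1(M_i\ge x)$ has mean $w(x)$ and variance $w(x)^2\{1/v_m(x)-1\}$, so $\operatorname{Var}\xi_i=Q_{v_m}(w)/m$. The central limit theorem for finitely dependent arrays (Berk, 1973) now gives (A.1). ∎

### A.2 Proof of Theorem 4.3 and of Theorem 4.1(b)

By linearity, (A.1) holds jointly for $\varphi_1,\dots,\varphi_J$. Let $\Sigma$ be the limiting covariance matrix and let $d=(\int\varphi_jv_m)_{j\le J}$. The matrix $\Sigma$ is positive definite, because $v_m<1$ on $(0,\infty)$.

We claim that $k^{-1}\sum_i\{\hat\xi_i(\varphi_j)-\xi_{ni}(\varphi_j)\}^2\to0$ in probability. Replacing $R_n$ by the identity and $\tilde\theta$ by $\theta$ changes a term by at most $o_P(1)\{1+\#\{s\in I_i:V_s\le K'\}\}$, uniformly in $i$. The number of values below $K'$ in $I_i$ but outside its core tends to zero in $L^1$ and is bounded in $L^p$, so it tends to zero in $L^2$. This proves the claim. The law of large numbers for uniformly integrable, finitely dependent arrays then gives $\hat\Sigma\to\Sigma$. The first assertion of Theorem 4.3 follows, with
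$$
\sigma^2_{{\rm mb},J}=(d^\top\Sigma^{-1}d)^{-1}=\min\Big\{Q_{v_m}(\varphi v_m)\big/\big(\textstyle\int\varphi v_m\big)^2:\varphi\in\operatorname{span}(\varphi_1,\dots,\varphi_J)\Big\}.
$$

Since $v_m\le v_{\rm mb}$, we have $\sigma^2_{{\rm mb},J}\ge\sigma^2_{\rm mb}$. Conversely, for fixed $\varphi$ in the span of all the $\varphi_j$, the ratio converges as $J\to\infty$ to its value with $v_{\rm mb}$ in place of $v_m$. The functions $\varphi v_{\rm mb}$ are dense in $L^2(dx/v_{\rm mb})$, and both $Q_{v_{\rm mb}}$ and $w\mapsto\int w$ are continuous on this space. Hence $\sigma^2_{{\rm mb},J}\to\sigma^2_{\rm mb}$.

For fixed $J$, convergence holds along every selection from a neighbourhood. It therefore holds uniformly over $\mathcal P_n$ in the bounded Lipschitz metric, and this persists if $J_n\to\infty$ slowly enough. Theorem 4.3 is proved.

The same diagonal argument applies to $\hat\theta_{m,\varphi}$, where $\varphi$ is the minimizer in the last display. These estimators depend on $\mathcal Z_n^{\rm mb}$ only, which proves Theorem 4.1(b). ∎

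### A.3 Proof of Theorem 4.1(a)

Write $\sigma=\sigma_{\rm mb}$, $v=v_{\rm mb}$ and $g=1/v-1$. Since $\sigma>0$, Proposition 4.4 shows that $\theta<1$. Fix a small $\epsilon>0$ and set
$$
K=1/\epsilon,\qquad \kappa=\epsilon^3,\qquad \kappa'=(1-\theta)^2\kappa .
$$
Constants $C$ do not depend on $\epsilon$ or $n$, while $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ with $\epsilon$ fixed. Norms and inner products are those of $L^2(0,K)$, whose elements are extended by zero.

We construct series $P_{n,t}$ with extremal index $\theta+t$. We then show that, for $t=u/\sqrt k$, the sample carries hardly more information about $u$ than $\sigma^{-2}$.

#### A nearly optimal weight

For $q>1$, divide $(0,K]$ into the *bins* $B_j=(a_j,qa_j]$, where $a_j=Kq^{j-1}$ and $j\le0$. Let $\tilde g=g(a_j)$ on $B_j$.

For $r\in\mathbb N$, round the cluster shape as follows. Put $\tilde W_0=1$. If $1\le i\le r$ and $W_i\le r$, let $\tilde W_i$ be the smallest power of $q$ strictly above $W_i$. Otherwise let $\tilde W_i=\infty$. Then $\tilde W$ takes finitely many values. Define $\tilde\nu$ and $\tilde A$ from $\tilde W$, keeping $\theta$ unchanged, and let $\tilde{\mathsf Q}=\tilde A^*\tilde A+\theta\tilde g$, regarded as an operator on $L^2(0,K)$.

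**Lemma A.1.** *There are $q\le1+\epsilon$, $r\ge1/\epsilon$, a bin endpoint $a>0$ and a function $w$ that is constant on bins and vanishes on $(0,a]$, such that $\theta\operatorname E\sum_i\tilde W_i^{-1}\ge1-\kappa$ and*
$$
\langle w,(\tilde{\mathsf Q}+\kappa')w\rangle\le(\sigma^{-1}+\epsilon)^2,\qquad \|1-(\tilde{\mathsf Q}+\kappa')w\|\le\epsilon\sqrt{\kappa'}. \tag{A.4}
$$

*Proof.* The operator $\mathsf Q=A^*A+\theta g$ on $L^2(0,K)$ is bounded and non-negative. For $w^\circ=(\mathsf Q+\kappa')^{-1}1$, definition (3.4) gives
$$
\int w^\circ=\langle w^\circ,(\mathsf Q+\kappa')w^\circ\rangle\ge\sigma^2\Big(\int w^\circ\Big)^2 .
$$
Hence the middle term is at most $\sigma^{-2}$.

As $q\downarrow1$ and $r\to\infty$, we have $W_i\le\tilde W_i\to W_i$. Dilations and their adjoints are strongly continuous. By (3.2) and dominated convergence, $\tilde{\mathsf Q}\to\mathsf Q$ strongly, with bounded norms. Likewise $\theta\operatorname E\sum_i\tilde W_i^{-1}\to1$. It remains to approximate $w^\circ$ by a continuous function with compact support in $(0,K)$, and that function by step functions. ∎

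The bins in $(0,a]$ are called *top* bins, and the finitely many bins in $(a,K]$ are called *active*. Define
$$
h=\tilde Aw,\qquad H=h+\tilde g(x)w(x),\qquad \tilde H=h-w(x).
$$
These functions of $(x,\tilde W)$ take finitely many values and depend on $x$ only through its bin.

#### The alternatives

A *type* $\tau$ lists a bin and a relative time position for each point of a cluster. Points that would lie above $K$ are deleted. For small $|t|$, there are three kinds of types, with the following intensities $\lambda_t(\tau)$.

- An *ordinary* type is given by a bin $B_j$ and a value $y$ of $\tilde W$. Its points lie in the bins $y_iB_j$, in any fixed time order. Its intensity is $\theta|B_j|\Pr(\tilde W=y)\{1+tH(\tau)\}$.
- An *auxiliary* type has its head in $B_j$, followed in time by $\lceil8/\theta\rceil$ points in $B_{j+1}$. Its intensity is $\kappa|B_j|$.
- A *single* is one point in $B_j$. Its intensity is $\omega_t|B_j|$, where the step function $\omega_t$ is defined below.

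The auxiliary type whose later points lie in $(a/q,a]$ is called the *carrier*, and its intensity is denoted by $\lambda_c$. Between its head and its later points, it has one extra position for each active bin $B_j$. Independently, this position holds a point of $B_j$, called a *ghost*, with probability $\gamma+t\gamma_j$. Here $\gamma\in(0,1/2)$ is so small that, at $t=0$, the number of ghosts in a carrier has $p$-th moment at most one. The $\gamma_j$ are defined by
$$
\lambda_c\gamma_j=-\sum_{\tau\text{ ordinary}}\lambda_0(\tau)\,(\tilde gw)(\tau)\,n_j(\tau), \tag{A.5}
$$
where $n_j(\tau)$ is the number of points of $\tau$ in $B_j$, and $\tilde gw$ is evaluated at the head. So the term $\tilde gw$ in $H$ changes the intensity of heads, while the ghosts cancel its effect on the intensity of points.

Let $\eta_t(x)$ and $\rho_t(x)$ be the intensities, per unit length, of heads and of all points that come from ordinary and auxiliary types, including ghosts. Define $\omega_t$ by
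$$
\eta_t+\omega_t=(\theta+t)(\rho_t+\omega_t). \tag{A.6}
$$
We have $\eta_0=\theta+\kappa$ and $1+4\kappa/\theta\le\rho_0\le1+C\kappa$, so that $\kappa\le\omega_0\le C\kappa$. The function $\omega_t$ is smooth in $t$ and constant in $x$ near zero. Let a dot denote the derivative at $t=0$. By (3.3) and (A.5),
$$
\dot\eta-\theta\dot\rho=\theta\tilde gw+\tilde A^*h=\tilde{\mathsf Q}w .
$$
Differentiating (A.6) therefore gives $(1-\theta)\dot\omega=\rho_0+\omega_0-\tilde{\mathsf Q}w$.

Define
$$
\mathcal I=\int h^2d\tilde\nu+\theta\int\tilde gw^2+\int_0^K\frac{\dot\omega^2}{\omega_0}\ \le\ \langle w,\tilde{\mathsf Q}w\rangle+\frac1{\kappa'}\|\rho_0+\omega_0-\tilde{\mathsf Q}w\|^2 .
$$
By (A.4), the function in the last norm differs from $\kappa'w$ by at most $C\kappa\sqrt K+\epsilon\sqrt{\kappa'}\le C\epsilon\sqrt{\kappa'}$ in norm. The triangle inequality and (A.4) give
$$
\sqrt{\mathcal I}\le\sigma^{-1}+C\epsilon . \tag{A.7}
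$$

We now build the series. A *slot* is an interval of $R$ consecutive times. It has a main part, long enough for every type, and a reserve of $\lceil1/\theta\rceil$ positions. Toss a fair coin at each time, and place a slot wherever $R$ consecutive coins read $1,0,\dots,0$. The slots are disjoint and occur at rate $\pi_0=2^{-R}$. Given the slots, values are assigned independently as follows.

- The main part of a slot carries type $\tau$ with probability $\lambda_t(\tau)/(\pi_0b)$ and is otherwise unoccupied. The points get independent uniform values in their bins.
- In each reserve, a random number of positions, with mean $1/\theta$ and at least one, get a common value that is uniform on $(K,K+\pi_0b/\theta)$.
- All remaining times get independent uniform values in the next unit interval.

Let $X_s$ be minus the value at time $s$, and let $P_{n,t}$ be the law of this series. It is stationary and $2R$-dependent, with a continuous marginal c.d.f.

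**Lemma A.2.** *The extremal index of $P_{n,t}$ is $\theta+t$. Uniformly in $|t|\le K/\sqrt k$, the following hold as $n\to\infty$.*

*(a) $\limsup_n\sqrt k\,\sup_{y\ge0}|\Pr(Z_1>y)-e^{-(\theta+t)y}|\le CKe^{-\theta K/4}$.*

*(b) $\limsup_n\operatorname E[\Xi_n([0,y])^p]\le C_y$ for $y\le K$, with $C_y$ independent of $\epsilon$.*

*(c) $\Xi_n$ converges in distribution to a point process $\Xi^\epsilon$, and $\Xi^\epsilon\to\Xi$ in distribution as $\epsilon\to0$.*

*Proof.* Let $\Lambda_t(x)=\int_0^x(\rho_t+\omega_t)$ for $x\le K$, and continue this function with slope one. A value $x\le K+\pi_0b/\theta$ corresponds to $V=\Lambda_t(x)\ge x$. The head is the smallest point of each cluster. By (A.6), a slot thus contains a value below $x\le K$ with probability $(\theta+t)\Lambda_t(x)/(\pi_0b)$. Slots are filled independently, so letting $x\downarrow0$ identifies the extremal index.

The number of slots in a block, divided by $\pi_0b$, has mean $1+O(1/b)$ and variance $O(1/b)$. At most two slots are cut by the block. A second-order expansion gives, uniformly in $x\le K+\pi_0b/\theta$,
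$$
\Pr(Z_1>\Lambda_t(x))=\exp\{-(\theta+t)\Lambda_t(x)+t(x-K)_+\}+O(1/b).
$$
At larger levels, both terms in (a) are $O(1/b)$. Since $1/b=o(k^{-1/2})$, part (a) follows.

An ordinary cluster with head $x$ has at most $N(2y/x)$ points below $y$. Part (b) follows from (3.1), the choice of $\gamma$ and Rosenthal's inequality.

Poisson approximation shows that $\Xi_n$ converges to the cluster process with intensities $\lambda_0$, together with the reserves, transformed by $\Lambda_0$. Now let $\epsilon\to0$. Then $K\to\infty$ and $\Lambda_0(x)/x\to1$. The auxiliary and single clusters with heads in a compact set have vanishing intensity. The points of an ordinary cluster with head $x$ lie within a factor $q$ of the $x\tilde W_i$, which converge to $xW_i$. This proves (c). ∎

#### What the sample reveals

Call the blocks that enter $\mathcal Z_n^{\rm mb}$ *windows*. At most two slots straddle the ends of $\{1,\dots,n\}$. They are unoccupied with probability $1-O(1/b)$, so we may take them to be unoccupied.

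We disclose the series in stages. At the initial stage we disclose the slots and their reserves. We also disclose the type of each slot that carries an auxiliary cluster, a single, or an ordinary cluster with head in a top bin. Ghosts and the values of the points are not disclosed.

Then we go through the active bins $B_j$ in increasing order. A slot is *exposed* at stage $j$ if it meets a window that does not wholly contain any slot with an ordinary head below $a_j$. For each exposed slot, we disclose whether it carries an ordinary cluster with head in $B_j$, and if so, its type.

Exposure can only be lost as $j$ increases. It is determined by what was disclosed earlier. Indeed, suppose a window contains slots with ordinary heads below $a_j$. One with the lowest bin was either disclosed initially, or exposed by this very window at its own stage.

Call a slot *hidden* if it loses exposure without having been disclosed as occupied. Let $\mathcal D$ be all disclosed information. Let $\mathbf C$ be the vector that counts, for each active bin, the points in hidden slots together with the ghosts.

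**Lemma A.3.** *The conditional law of $\mathcal Z_n^{\rm mb}$ given $(\mathcal D,\mathbf C)$ does not depend on $t$. For $t=O(k^{-1/2})$, the proportion of slots exposed at stage $j$ converges in probability to $v(a_j)$.*

*Proof.* If a slot loses exposure at stage $j$ and is hidden, all its values exceed $a_j$, while every window meeting it contains a value below $a_j$. A ghost position lies between two smaller values of the same slot. For $b>R$, every window containing it contains one of these two. So no window has its minimum in the main part of a hidden slot or at a ghost position.

These positions therefore affect the sample only through the unordered collection of their values, which is needed to compute ranks. Given $(\mathcal D,\mathbf C)$, this collection consists of known numbers of independent uniform variables in known intervals. The values at all other positions are either disclosed or independent and uniform in known intervals. This proves the first claim.

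For the second, consider the distances from a slot to the nearest ordinary heads below $a_j$ on its left and right. Divided by $b$, they are asymptotically independent and exponential with parameter $\theta a_j$. For sliding blocks, the slot is exposed when their sum exceeds $1+O(1/b)$. This has limiting probability $(1+\theta a_j)e^{-\theta a_j}$. For disjoint blocks, it is exposed when its block contains no such head, which has limiting probability $e^{-\theta a_j}$. Exposure depends only on times within distance $O(b)$, so Chebyshev's inequality completes the proof. ∎

#### A surrogate experiment

Under $P_{n,t}$, the types can be generated stage by stage. At stage $j$, each slot that is still unoccupied receives an ordinary type $\tau$ with head in $B_j$ with probability $\lambda_t(\tau)/(\pi_0b-\bar\lambda_{t,j})$. Here $\bar\lambda_{t,j}$ is the total intensity of the types treated at earlier stages.

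Define $\tilde P_{n,t}$ by making two changes. In slots that are not exposed at stage $j$, replace $H$ by $\tilde H$ in the numerator. Give every ghost the probability $\gamma$. Then $\tilde P_{n,0}=P_{n,0}$.

**Lemma A.4.** *Uniformly in $|t|\le K/\sqrt k$, the total variation distance between the laws of $(\mathcal D,\mathbf C)$ under $P_{n,t}$ and $\tilde P_{n,t}$ tends to zero.*

*Proof.* The changes concern only undisclosed outcomes, so $\mathcal D$ has the same law in both models. Given $\mathcal D$, the hidden slots and the ghosts are independent.

A hidden slot can carry an ordinary type $\tau$ with head in $B_l$ exactly if it is not exposed at stage $l$. The probabilities of this outcome in the two models differ by
$$
\frac{t\lambda_0(\tau)(H-\tilde H)(\tau)}{\pi_0b}+O(|t|/b^2).
$$
Couple each hidden slot maximally. It then differs between the models with probability $O(|t|/b)$. So the difference between the numbers of hidden points in $B_j$ has conditional variance $O(k|t|)=o(k)$.

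By Lemma A.3, there are $\pi_0n\{1-v(a_l)+o_P(1)\}$ hidden slots that can carry a head in $B_l$. On $B_l$ we have $\{1-v(a_l)\}(H-\tilde H)=\tilde gw$. By (A.5), the difference between the numbers of hidden points in $B_j$ is therefore
$$
tk\sum_{\tau\text{ ordinary}}\lambda_0(\tau)(\tilde gw)(\tau)n_j(\tau)+o_P(\sqrt k)=-tk\lambda_c\gamma_j+o_P(\sqrt k).
$$

The number $N_c$ of carriers is known from $\mathcal D$ and equals $k\lambda_c\{1+o_P(1)\}$. The ghost counts are independent over $j$. Their laws are $\mathrm{Bin}(N_c,\gamma+t\gamma_j)$ in one model and $\mathrm{Bin}(N_c,\gamma)$ in the other, so their means differ by $tk\lambda_c\gamma_j+o_P(\sqrt k)$.

Now condition on $\mathcal D$ and on the coupled hidden slots. The coordinates of $\mathbf C$ are then independent shifted binomial variables in both models. Their means differ by $o_P(\sqrt k)$, and their variances are of order $k$ with ratio tending to one. The number of coordinates is fixed. The de Moivre–Laplace local limit theorem shows that the conditional total variation distance tends to zero in probability. ∎

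**Lemma A.5.** *The experiments $(\tilde P_{n,u/\sqrt k})_u$, in which all slots, types and ghosts are observed, are locally asymptotically normal with information $\mathcal I$.*

*Proof.* The likelihood ratio is a product of factors $1+\zeta$, one for each stage and each slot not yet occupied at that stage. Under $\tilde P_{n,0}$, the $\zeta$ are martingale differences and are uniformly $O(k^{-1/2})$.

If no type is placed, then $\zeta=O(|t|/b)$. If a type is placed, then $\zeta$ equals $t$ times a score, up to $O(t^2+|t|/b)$. The score is $0$ for auxiliary types and $\dot\omega/\omega_0$ for singles. For ordinary types it is $h$ in top bins. In active bins it is $H$ or $\tilde H$, according to whether the slot is exposed. On an active bin $B_j$,
$$
v(a_j)H^2+\{1-v(a_j)\}\tilde H^2=h^2+\tilde gw^2 .
$$
By Lemma A.3, both $\sum\zeta^2$ and its compensator thus converge in probability to $u^2\mathcal I$. Also, $\sum\zeta$ is linear in $u$ up to $o_P(1)$. The martingale central limit theorem and the expansion $\log(1+\zeta)=\zeta-\zeta^2/2+O(|\zeta|^3)$ finish the proof. ∎

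#### End of the proof

Let $\mathcal R(c,I)$ be the minimax risk, under the loss $L$, for estimating $u\in[-c,c]$ from one observation with law $\mathcal N(u,1/I)$. It is non-increasing in $I$, and it increases to $\int L\,d\mathcal N(0,1/I)$ as $c\to\infty$.

By Lemma A.3, an estimator based on $\mathcal Z_n^{\rm mb}$ is a randomized estimator based on $(\mathcal D,\mathbf C)$. As $L$ is bounded, Lemma A.4 allows us to compute its risk under $\tilde P_{n,t}$, up to $o(1)$. Lemma A.5, the bound (A.7) and the asymptotic minimax theorem (Le Cam, 1986) give
$$
\liminf_n\ \inf_{\hat\theta_n}\ \sup_{|t|\le K/\sqrt k}\operatorname E_{P_{n,t}}L\big(\sqrt k(\hat\theta_n-\theta-t)\big)\ge\mathcal R\big(1/\epsilon,(\sigma^{-1}+C\epsilon)^2\big).
$$
As $\epsilon\to0$, the right-hand side tends to $\int L\,d\mathcal N(0,\sigma^2)$.

Finally, fix $\ell_n\to\infty$ with $\sqrt k\,\ell_n/b\to0$, and take $\epsilon=1/i$ for large integers $i$. Choose an increasing sequence $n_i$ such that the following hold for $n\ge n_i$:

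- the last display and the limits in Lemma A.2 hold up to $1/i$, with (b) applied to integers $y\le i$ and (c) understood in a metric for weak convergence;
- $\ell_n>2R$ and $K/\sqrt k\le1/i$.

For $n_i\le n<n_{i+1}$, let $\mathcal P_n=\{P_{n,t}:|t|\le K/\sqrt k\}$, constructed with $\epsilon=1/i$. By Lemma A.2, every selection from $(\mathcal P_n)$ satisfies Condition 3.1. The asserted bound holds on this neighbourhood. ∎

## Appendix B: Proofs of Proposition 4.4 and Corollary 4.5

*Proof of Proposition 4.4.* Let $I_v(h)$ be the expression in braces in (4.1), and let $g=1/v-1$. Since
$$
\int w=\int h\,Aw\,d\nu+\int w\,(1-A^*h)\,dx,
$$
the Cauchy–Schwarz inequality gives $(\int w)^2\le Q_v(w)I_v(h)$. Thus $\sigma_{\rm mb}^{-2}\le I_v(h)$ for all $h$.

If $\sigma_{\rm mb}>0$, then $|\int w|\le\sigma_{\rm mb}^{-1}Q_v(w)^{1/2}$. By the Riesz theorem, there are $h$ and $z$ with $\int h^2d\nu+\theta\int z^2g\le\sigma_{\rm mb}^{-2}$ such that $\int w=\int h\,Aw\,d\nu+\theta\int wzg$ for all $w$. Then $1-A^*h=\theta zg$, so $I_v(h)\le\sigma_{\rm mb}^{-2}$. This proves (4.1).

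Suppose that, with positive probability, some $W_i$ lies in $(1,\infty)$. Take $h(x,W)=1(x\le1)\log x$. By (3.1) and (3.3), $A^*h$ is equal on $(0,1]$ to the constant $\theta^2\operatorname E\sum_iW_i^{-1}\log W_i$. This constant is positive, and it is finite by (3.2). After rescaling $h$, we get $1-A^*h=0$ on $(0,1]$. Hence $I_v(h)<\infty$ and $\sigma_{\rm mb}>0$.

Otherwise, each cluster consists of $N(1)$ equal points, and
$$
Q_v(w)=\theta\int w^2\{g+\theta^2\operatorname{Var}N(1)\}\,dx .
$$
Since $g(x)\to0$ as $x\to0$, and $1/g$ is integrable at infinity, the infimum vanishes exactly when $\operatorname{Var}N(1)=0$.

Finally, let $\sigma_{\rm sb}>0$ and let $h$ attain (4.1) for $v_{\rm sb}$. The function $A^*h$ is square integrable, so it is not almost everywhere equal to one. As $v_{\rm sb}>v_{\rm db}$, we get $\sigma_{\rm sb}^{-2}=I_{v_{\rm sb}}(h)>I_{v_{\rm db}}(h)\ge\sigma_{\rm db}^{-2}$. ∎

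*Proof of Corollary 4.5.* Put $w(x)=\int_x^\infty f'(y)e^{-\theta y}dy$, and let $Z$ be the smallest point of $\Xi$. The proofs in BJ identify the limiting variance of the disjoint blocks mean of $f(\hat Z)$ as that of
$$
f(Z)+\int_0^\infty\Xi([0,x])f'(x)\theta e^{-\theta x}dx=f(Z)+\theta\,\Xi(w).
$$
We have $\operatorname E[f(Z)\mid Z>x]=f(x)+e^{\theta x}w(x)$. Hence $f(Z)-\operatorname Ef(Z)$ is the compensated Poisson integral of $-e^{\theta x}w(x)1(Z\ge x)$. As in (A.3), the variance is $Q_{v_{\rm db}}(w)$. The derivative of $\operatorname Ef(Z)$ with respect to $\theta$ is $-\int w$, so the delta method gives the first claim.

For sliding blocks, BJ show that only the term $\operatorname{Var}f(Z)=\theta\int w^2e^{\theta x}dx$ changes. It is replaced by $2\int_0^1\operatorname{Cov}\{f(Z),f(Z^{[z]})\}\,dz$, where
$$
\Pr(Z>x,Z^{[z]}>y)=\exp[-\theta\{z(x\wedge y)+x\vee y\}].
$$
By Hoeffding's covariance formula, the new term equals
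$$
\iint f'(x)f'(y)e^{-\theta(x+y)}G(\theta(x\wedge y))\,dx\,dy=\theta\int w^2G'(\theta x)\,dx .
$$
This gives the stated variance. Positivity follows from
$$
(1+\lambda)G'(\lambda)-e^\lambda=\sum_{j\ge1}\frac{j(j+3)}{(j+2)!}\lambda^j>0 .\qquad ∎
$$

## References

Aalen, O. (1978). Nonparametric inference for a family of counting processes. *Ann. Statist.* 6, 701–726.

Berbee, H. C. P. (1979). *Random Walks with Stationary Increments and Renewal Theory.* Mathematisch Centrum, Amsterdam.

Berghaus, B. and Bücher, A. (2018). Weak convergence of a pseudo maximum likelihood estimator for the extremal index. *Ann. Statist.* 46, 2307–2335.

Berk, K. N. (1973). A central limit theorem for $m$-dependent random variables with unbounded $m$. *Ann. Probab.* 1, 352–354.

Bücher, A. and Jennessen, T. (2020). Method of moments estimators for the extremal index of a stationary time series. *Electron. J. Stat.* 14, 3103–3156. arXiv:1912.08584.

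Bücher, A. and Segers, J. (2018). Inference for heavy tailed stationary time series based on sliding blocks. *Electron. J. Stat.* 12, 1098–1125.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. *J. Econometrics* 34, 305–334.

Drees, H. (2001). Minimax risk bounds in extreme value theory. *Ann. Statist.* 29, 266–294.

Drees, H. (2011). Bias correction for estimators of the extremal index. arXiv:1107.0935.

Ferro, C. A. T. and Segers, J. (2003). Inference for clusters of extreme values. *J. R. Stat. Soc. B* 65, 545–556.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. *Econometrica* 50, 1029–1054.

Hsing, T. (1987). On the characterization of certain point processes. *Stochastic Process. Appl.* 26, 297–316.

Hsing, T. (1993). Extremal index estimation for a weakly dependent stationary sequence. *Ann. Statist.* 21, 2043–2071.

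Leadbetter, M. R. (1983). Extremes and local dependence in stationary sequences. *Z. Wahrsch. Verw. Gebiete* 65, 291–306.

Le Cam, L. (1986). *Asymptotic Methods in Statistical Decision Theory.* Springer.

Mori, T. (1977). Limit distributions of two-dimensional point processes generated by strong-mixing sequences. *Yokohama Math. J.* 25, 155–168.

Northrop, P. J. (2015). An efficient semiparametric maxima estimator of the extremal index. *Extremes* 18, 585–603.

Robert, C. Y. (2009). Inference for the limiting cluster size distribution of extreme values. *Ann. Statist.* 37, 271–310.

Robert, C. Y., Segers, J. and Ferro, C. A. T. (2009). A sliding blocks estimator for the extremal index. *Electron. J. Stat.* 3, 993–1020.

Smith, R. L. and Weissman, I. (1994). Estimating the extremal index. *J. R. Stat. Soc. B* 56, 515–528.

Sueishi, N. (2026). Semiparametric efficiency bounds for moment restriction models with time series observations. arXiv:2612.30007.

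van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

Zou, N., Volgushev, S. and Bücher, A. (2021). Multiple block sizes and overlapping blocks for multivariate time series extremes. *Ann. Statist.* 49, 295–320.
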